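\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
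\newtheorem*{introB}{Theorem~\ref{thm:subst}}

\title{Symmetric Curve Diagrams and the Differential Transcendence of Geometric Generating Functions of Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Counting the braids on $n$ strands by the complexity of their curve diagrams yields a power series $\calB_n$.
Jugé found a formula for $\calB_3$ and deduced that it is not holonomic. No formula is known for more strands.
We compute $\calB_4$ and $\calB_5$ modulo $4$, and we prove that none of $\calB_3$, $\calB_4$ and $\calB_5$
satisfies an algebraic differential equation, linear or not.
For three strands, we also allow arbitrary algebraic substitutions of the variable,
and we determine exactly when an equation then exists.
\end{abstract}

\section{Introduction}

A braid $\beta\in B_n$ deforms the diameter of a disk with $n$ punctures into a curve, called its curve diagram.
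Let $\|\beta\|$ be the least number of crossings between such a curve and $n-1$ vertical lines that separate the punctures.
Up to inverting $\beta$, this is the norm of Dynnikov and Wiest~\cite{DW}.
The \emph{geometric generating function} of $B_n$ is $\calB_n(z)=\sum_{\beta\in B_n}z^{\|\beta\|}$.

Generating functions are commonly sorted by the equations they satisfy.
Rational series are algebraic, and algebraic series are holonomic, i.e. solve a linear differential equation over $\CC(z)$.
Holonomic series are in turn \emph{differentially algebraic}:
they satisfy $P(z,f,f',\ldots,f^{(r)})=0$ for some non-zero polynomial $P$.
A series outside this last class is \emph{differentially transcendental}.

Let $\varphi$ be the Euler totient, and let $\Phi(z)=\sum_{k\ge1}\varphi(k)z^k$. Jugé~\cite[Theorem~5.1]{J} proved that
\begin{equation}\label{eq:B3}
\calB_3(z)=2\,\frac{1+2z^2-z^4}{z^2(1-z^4)}\bigl(\Phi(z^2)-z^2-z^4\bigr)+\frac{z^2(1-3z^4)}{1-z^4},
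\end{equation}
and that this series is not holonomic.
Given the formula, the latter fact also follows from the work of Bell, Bruin and Coons on multiplicative sequences~\cite{BBC}.
Bell and Smertnig~\cite{BS} have since shown that $\Phi$ satisfies no linear Mahler equation.

These results concern linear equations, and non-linear ones are a real possibility.
Replacing $\varphi$ by the sum of divisors gives an Eisenstein series,
which is not holonomic but satisfies an algebraic differential equation of order three.
For $n\ge4$ there is a further difficulty, since no formula for $\calB_n$ is known.
Our first result deals with both issues for four and five strands.

\begin{introA}
The series $\calB_3(z)$, $\calB_4(z)$ and $\calB_5(z)$ are differentially transcendental.
\end{introA}

The case $n=3$ is a statement about $\Phi$ alone, and the substance of the theorem lies in the other two cases.
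They rest on exact formulas for $\calB_4$ and $\calB_5$ modulo $4$ (Theorem~\ref{thm:mod4}), in which the totient reappears.
We obtain these formulas by counting symmetric curve diagrams.
They allow us to extract a very lacunary series from $\calB_4$ and $\calB_5$,
which a $p$-adic argument shows to be incompatible with a differential equation.

Many series in combinatorics satisfy equations that involve substitutions, such as $z\mapsto z^2$, $z\mapsto qz$ or $z\mapsto z+z^2$.
Our second result covers all algebraic substitutions for three strands.

\begin{introB}
Let $h_1,\ldots,h_J\in z\CC[[z]]$ be non-zero algebraic series.
The series $\calB_3^{(\ell)}(h_j(z))$, for $\ell\ge0$ and $1\le j\le J$, are algebraically independent over $\CC(z)$
if and only if $\Phi(h_1^2),\ldots,\Phi(h_J^2)$ are linearly independent over $\CC$.
This is the case whenever no quotient $h_j/h_{j'}$, with $j\ne j'$, is a root of unity.
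\end{introB}

In particular, all the series $\calB_3^{(\ell)}(z^j)$, for $\ell\ge0$ and $j\ge1$, are algebraically independent.
The proof of Theorem~\ref{thm:subst} is analytic, and is independent of the elementary proof of Theorem~\ref{thm:main}.
We expect Theorem~\ref{thm:main} to hold for every $n\ge3$, but we have not proved it for $n\ge6$ (see Section~\ref{sec:more}).

\section{Braids, Coordinates and Generating Functions}

We recall the encoding of braids given in~\cite[Sections~4 and~5]{J}.
Let $\bL_1,\ldots,\bL_{n-1}$ be the vertical lines, and set $\bL_0=\{-1\}$ and $\bL_n=\{1\}$.
The $i$-th \emph{zone} lies between $\bL_{i-1}$ and $\bL_i$.

\begin{definition}[Coordinates]
A tuple $(s_0,a_1,s_1,\ldots,a_n,s_n)$ of non-negative integers is \emph{virtual} if $s_0=s_n=0$ and, for every $i$,
\[a_i\le A_i:=2\min\{s_{i-1},s_i\}+\one_{s_{i-1}\ne s_i}.\]
Its \emph{diagram} has $2s_i+1$ points on $\bL_i$, numbered upwards.
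On the side of the $i$-th zone that has more points, the $2|s_i-s_{i-1}|$ points that follow the first $a_i$ ones are joined by nested arcs.
The remaining points of the two sides are joined in order, across the zone.
The tuple is \emph{actual} if its diagram is connected.
\end{definition}

When $s_{i-1}=s_i$, the integer $a_i$ only records which arc carries the $i$-th puncture.

\begin{proposition}[Jugé]
The braids of $B_n$ are in bijection with the actual tuples, in such a way that $\|\beta\|=n-1+2\sum_i s_i$.
\end{proposition}

Let $g_{n,k}$ be the number of actual tuples with $\sum_i s_i=k$, and let $\calG_n(z)=\sum_k g_{n,k}z^k$.
Then $\calB_n(z)=z^{n-1}\calG_n(z^2)$ and $g_{n,k}\le(2k+2)^{2n}$.
We also recall that $\calG_2(z)=(1+z)/(1-z)$.
The greatest common divisor of $a$ and $b$ is written $a\wedge b$.

A series $f$ is differentially algebraic if and only if $\CC(z,f,f',\ldots)$ has finite transcendence degree over $\CC$.
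Hence this property is unchanged if we replace $f$ by $f(z^2)$, or by $R_1f+R_2$ with $R_1,R_2\in\CC(z)$ and $R_1\neq0$.

\section{Counting Braids Modulo 4}

\subsection{Symmetric Diagrams}

The reflection in the horizontal axis acts on tuples by $\bS_h:a_i\mapsto A_i-a_i$.
The reflection $\bS_v$ in the vertical axis reverses the tuple.
Together with the central symmetry $\bS_c=\bS_h\bS_v$, they define an action of the Klein four-group,
which preserves $\sum_is_i$ and the set of actual tuples.

\begin{definition}[Folded diagram]
A \emph{half-tuple} $(s_0,a_1,\ldots,a_m,s_m)$ is defined like a virtual tuple, except that $s_m$ is arbitrary.
Its \emph{folded diagram} is obtained by drawing its $m$ zones, then gluing the $j$-th point of $\bL_m$ to the $(2s_m+2-j)$-th one, for every $j$.
We set
\[\calH_m(x,y)=\sum x^{s_1+\cdots+s_{m-1}}y^{s_m},\]
where the sum is over the half-tuples whose folded diagram is connected.
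\end{definition}

\begin{proposition}\label{pro:burnside}
Let $n\ge2$ and $m=\lfloor n/2\rfloor$. Then
\[\calG_n(z)\equiv\calG_m(z^2)+\calH_m(z^2,z^{n+1-2m})-1\pmod4.\]
\end{proposition}

\begin{proof}
If some $s_i$ is non-zero, then some $A_i$ is odd.
Hence $\bS_h$ fixes only the zero tuple, and only the zero half-tuple.
In particular, $\calG_m\equiv\calH_m\equiv1\pmod2$.

Consider an actual tuple fixed by $\bS_v$.
The left half of its diagram joins one point of $\bL_m$ to $-1$, and pairs off the other $2s_m$ points.
Each pair would give a closed curve together with its mirror image, so $s_m=0$.
Thus these tuples correspond to the actual tuples of $B_m$, and are counted by $\calG_m(z^2)$.

A virtual tuple fixed by $\bS_c$ is determined by its left half-tuple, which is arbitrary.
(If $n$ is odd, then $a_{m+1}=s_{m+1}=s_m$, and we shrink the arcs of the middle zone to points.)
The folded diagram is the quotient of the diagram by $\bS_c$.
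It is connected if and only if $\bS_c$ acts transitively on the components of the diagram.
Since $\bS_c$ fixes the component through the centre, this means that the diagram is connected.
Hence the actual tuples fixed by $\bS_c$ are counted by $\calH_m(z^2,z^{n+1-2m})$.

Burnside's lemma gives $\calG_n(z)+1+\calG_m(z^2)+\calH_m(z^2,z^{n+1-2m})\equiv0\pmod4$.
This is the desired congruence, because $2\calG_m\equiv2\calH_m\equiv2\pmod 4$.
\end{proof}

\subsection{Folded Diagrams With Two Zones}

The next lemma is a counterpart, for involutions, of Jugé's lemma on translated cuts.

\begin{lemma}\label{lem:spiral}
Let $t,b,c\ge0$ be integers with $b+c\ge1$, and let $N=2t+b+c$.
Split $\{1,\ldots,N\}$ into consecutive blocks of sizes $t,b,c,t$.
Let $\sigma$ be the involution that reverses each of the two inner blocks, and maps $j$ to $N+1-j$ on the two outer ones.
Let $\rho$ fix $1$ and reverse $\{2,\ldots,N\}$.
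Then $\langle\sigma,\rho\rangle$ is transitive if and only if $(b-1)\wedge(c+1)=1$.
\end{lemma}

\begin{proof}
If $t\ge1$, then $\sigma(1)=N$ and $\rho(N)=2$.
Deleting $1$ and $N$, and letting $\rho$ fix $2$, preserves the number of orbits and replaces $t$ by $t-1$.
So we may assume that $t=0$.
Then $\sigma(j)\equiv b+1-j$ and $\rho(j)\equiv2-j$ modulo $N$.
The orbits correspond to those of $j\mapsto2-j$ on the integers modulo $(b-1)\wedge N=(b-1)\wedge(c+1)$.
This map has a fixed point, so it has a single orbit exactly when the modulus is $1$.
\end{proof}

\begin{proposition}\label{pro:H2}
Let $w=xy$, and set
\[U=\sum_{p,q\ge0}\one_{(2p+1)\wedge(2q+1)=1}\,y^pw^q,\qquad V=\sum_{p\ge0,\,q\ge1}\one_{(2p+1)\wedge q=1}\,x^pw^q.\]
Then
\[\frac{\calH_2(x,y)-1}{2}=\frac{1+y}{y(1-w)}\,(yU+V)-\frac1{1-y}.\]
\end{proposition}

\begin{proof}
We count one non-zero half-tuple $(0,a_1,k,a_2,\ell)$ in each orbit of $\bS_h$.
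If $k\ge1$, we may prescribe $a_1\in\{0,1\}$. If $k=0$, then $a_1=0$, and we prescribe $a_2=1$.

If $k\ge\ell$, we take $a_1=1$ and look at the $2k+1$ points of $\bL_1$.
The first zone matches them by $\rho$.
The second zone and the gluing match them by the reversal of $2\ell+1$ points,
into which a reversed block of size $2(k-\ell)$ is inserted after the first $a_2$ points.

If $k<\ell$, we take $a_1=0$, so that $-1$ is joined to the top point of $\bL_1$.
We extend the curve from $-1$, below the diagram, up to a new bottom point of $\bL_2$.
The gluing matches the $2\ell+2$ points of $\bL_2$ by $\rho$.
The two zones match them by the reversal of $2k+2$ points,
into which a reversed block of size $2(\ell-k)$ is inserted after the first $a_2+1$ points.

In both cases, the second matching is an involution $\sigma$ as in Lemma~\ref{lem:spiral},
and the components of the folded diagram correspond to the orbits of $\langle\sigma,\rho\rangle$.
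If $k=\ell$, then $(t,b,c)=(k,1,0)$, and all $2k+1$ values of $a_2$ give connected diagrams.
They contribute
\[\sum_{k\ge1}(2k+1)w^k=\frac{1+w}{(1-w)^2}-1.\]
If $d=|k-\ell|\ge1$, we write $\min\{k,\ell\}=i+e$, where $i,e\ge0$ are determined by $a_2$ as follows.
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
\text{case}&a_2&(t,b,c)&\text{connected if and only if}&\text{contribution}\\\hline
k>\ell&i&(i,2d,2e+1)&(2d-1)\wedge(e+1)=1&\frac{V}{y(1-w)}\\
k>\ell&2\ell+1-i&(i,2e+1,2d)&(2d+1)\wedge e=1&\frac{V}{1-w}-\frac{w}{(1-w)^2}\\
k<\ell&2k+1-i&(i,2e+2,2d)&(2d+1)\wedge(2e+1)=1&\frac{U}{1-w}-\frac{1}{(1-w)^2}\\
1\le k<\ell&i&(i+1,2d,2e)&(2d-1)\wedge(2e+1)=1&\frac{yU}{1-w}-\frac{y}{1-y}
\end{array}\]
The last column is the sum of $w^{i+e}x^d$ in the first two rows, and of $w^{i+e}y^d$ in the other two.
Adding the five contributions gives the result.
\end{proof}

\subsection{The Braid Groups $B_4$ and $B_5$}

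Let $\varphi(N,X)$ be the number of integers $v$ such that $0<v<X$ and $v\wedge N=1$.

\begin{theorem}\label{thm:mod4}
Modulo $4$, we have
\begin{align*}
\calG_4(z)&\equiv-1-\frac{2z}{1-z^2}+\frac{2(1+z)}{z^2(1-z^3)}\Bigl(z^2+z^3+\sum_{N\ge5\text{ odd}}\varphi(N,N/6)\,z^N\Bigr),\\
\calG_5(z)&\equiv-1+\frac{1}{z^3(1-z^2)}\sum_{N\ge3\text{ odd}}\varphi(N)\,z^N.
\end{align*}
\end{theorem}

\begin{proof}
By Propositions~\ref{pro:burnside} and~\ref{pro:H2}, it remains to evaluate $yU+V$ modulo $2$.

For $n=5$, we have $x=y=z^2$.
Put $u=2p+1$, and put $v=2q+1$ in $U$ and $v=2q$ in $V$.
Then $yU+V$ is the sum of $z^{u+2v-1}$ over all coprime $u,v\ge1$ with $u$ odd.
This is $\sum_{N\ge3\text{ odd}}\frac12\varphi(N)z^{N-1}$.

For $n=4$, we have $x=z^2$ and $y=z$.
Put $u=2p+1$, and put $v=2q+1$ in $U$ and $v=q$ in $V$.
The general terms of $yU$ and of $V$ are $z^{(u+3v)/2-1}$ and $z^{u+3v-1}$.
Hence $yU+V=\sum_{N\ge2}c_Nz^{N-1}$, where
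\[c_N=\#\{v<2N/3: v\text{ odd}\}+\#\{v<N/3: N-v\text{ odd}\}\]
and $v$ ranges over the positive integers coprime with $N$.
We have $c_2=c_3=1$.
For $N\ge4$, the symmetry $v\mapsto N-v$ shows that $\varphi(N,2N/3)+\varphi(N,N/3)=\varphi(N)$, which is even.
If $N$ is even, this sum is $c_N$. If $N$ is odd, then
\[c_N=\varphi(N,2N/3)-\varphi(N,N/3)+\varphi(N,N/6)\equiv\varphi(N,N/6)\pmod 2.\qedhere\]
\end{proof}

As a check, direct enumeration gives $\calG_4=1+6z+22z^2+56z^3+116z^4+\cdots$ and $\calG_5=1+8z+38z^2+\cdots$.

We call a series \emph{moderate} if its coefficients are integers of at most polynomial growth.

\begin{corollary}\label{cor:seven}
Let $n\in\{3,4,5\}$. There exist $R_1,R_2\in\QQ(z)$ such that $f=R_1\calG_n+R_2$ is a moderate series with the following property:
\begin{itemize}
\item[$(\ast)$] if $7\mid N$ and $N\wedge6=1$, the coefficient of $z^N$ in $f$ is odd exactly when $N$ is a power of $7$.
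\end{itemize}
\end{corollary}

\begin{proof}
For such $N$, the integer $\varphi(N)/2$ is odd exactly when $N$ is a power of $7$.
Moreover,
\[\varphi(N,N/6)=\sum_{d\mid N}\mu(N/d)\lfloor d/6\rfloor\equiv\sum_{d\mid N}\mu(N/d)\lfloor d/2\rfloor=\frac{\varphi(N)}2\pmod2,\]
where $\mu$ is the Möbius function, because $\lfloor d/6\rfloor\equiv\lfloor d/2\rfloor\pmod 2$ when $d\equiv\pm1\pmod6$.
By~\eqref{eq:B3} and Theorem~\ref{thm:mod4}, we can therefore take, for $n=3,4,5$ respectively,
\[f=\frac{\Phi-z-z^2}{2},\qquad
f=\frac{z^2(1-z^3)}{1+z}\Bigl(\frac{\calG_4+1}{2}+\frac{z}{1-z^2}\Bigr),\qquad
f=z^3(1-z^2)\,\frac{\calG_5+1}{2}.\qedhere\]
\end{proof}

\section{Ruling Out Differential Equations}

\begin{theorem}\label{thm:main}
The series $\calB_3(z)$, $\calB_4(z)$ and $\calB_5(z)$ are differentially transcendental.
\end{theorem}

By Corollary~\ref{cor:seven}, it suffices to show that no moderate series with property $(\ast)$ is differentially algebraic.
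We do so in three steps.
The first two are general tools, for which we claim no novelty.
Step~2 uses Mahler's interpolation series~\cite{Ma} in the operator $\theta=z\frac{d}{dz}$, as in the theory of $p$-adic modular forms~\cite{Ka}.
It then compares two sizes of a determinant, as in the Borel--Dwork criterion~\cite{Dw}.

\subsection{Proof of Theorem~\ref{thm:main} -- Step 1: Counting Monomials}

\begin{definition}[Monomials and rank]
Let $\calF$ be a finite subset of $\ZZ[[z]]$.
A \emph{monomial} in $\calF$ is a finite product $\prod_i\theta^{k_i}f_i$ with $f_i\in\calF$, and its \emph{weight} is $\sum_i(k_i+1)$.
We denote by $h_\calF(D,M)$ the rank over $\QQ$ of the monomials of weight at most $D$, taken modulo $z^M$.
Throughout, $D\ge1$ and $M\ge2$.
\end{definition}

\begin{lemma}\label{lem:hilbert}
If $f\in\ZZ[[z]]$ is differentially algebraic, there exist $C$ and $r$ such that $h_{\{f\}}(D,M)\le CD^r$ for all $D$ and $M$.
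\end{lemma}

\begin{proof}
Choose a relation $P(z,f,\ldots,\theta^sf)=0$ of least order $s$, and then of least degree in its last variable.
Let $u=(z,f,\ldots,\theta^sf)$, and let $S$ be the derivative of $P$ in that variable, so that $S(u)\ne0$.
Differentiating the relation shows that each $S(u)\,\theta u_i$ is a polynomial in $u$.
By induction, $S(u)^{2k}\theta^kf$ is a polynomial in $u$ of degree $O(k+1)$.
Hence multiplication by $S(u)^{2D}$ maps the monomials of weight at most $D$ to polynomials in $u$ of degree $O(D)$.
These span a space of dimension $O(D^{s+2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} -- Step 2: Arithmetic Progressions}

A \emph{section modulo $Q$} of a series is obtained by keeping only the terms whose exponents lie in a given residue class modulo $Q$.

\begin{lemma}\label{lem:sections}
Let $\calF$ be a finite set of moderate series, let $q$ be a power of a prime $p$,
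and let $\calF'$ be the set of sections modulo $q$ of the elements of $\calF$.
There exists $C$ such that $h_{\calF'}(D,M)\le2\,h_\calF(CD\log_2M,M)$ for all $D$ and $M$.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of a class modulo $q$, and let $T$ be the shift by $1$.
Newton's formula reads $\chi(N)=\sum_jc_j\binom Nj$, where $c_j=((T-1)^j\chi)(0)$.
Since $(T-1)^q\equiv T^q-1\pmod p$, the operator $(T-1)^q$ maps every $q$-periodic integer sequence to $p$ times such a sequence.
Hence $p^{\lfloor j/q\rfloor}$ divides $c_j$.
The corresponding section of $f$ is $\sum_jc_j\binom\theta jf$, and each operator $\binom\theta j$ preserves $\ZZ[[z]]$.

Let $K\ge1$ be an integer, and let $E\subseteq\QQ^M$ be spanned by the truncated monomials in $\calF$ of weight at most $D+q(K+D)$.
Expand in the above way each factor of a monomial in $\calF'$ of weight at most $D$.
There are at most $D$ factors, so the terms with $\sum_i j_i\ge q(K+D)$ are divisible by $p^K$.
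The other terms lie in $E\cap\ZZ^M$.
Thus our truncated monomial lies in $(E\cap\ZZ^M)+p^K\ZZ^M$.

Let $h'=h_{\calF'}(D,M)\le M$, and assume that $h'>2\dim E$.
The matrix of coefficients of our monomials has a non-zero minor $\delta$ of size $h'$.
By multilinearity, $p^{K(h'-\dim E)}$ divides $\delta$, so $|\delta|>2^{Kh'/2}$.

On the other hand, there is a constant $c$ such that the first $M$ coefficients of each $f\in\calF$ are bounded by $M^c$.
The entries of the matrix are then bounded by $M^{(c+1)D}$, so $|\delta|\le M^{(c+2)Dh'}$.
This is a contradiction for $K=\lceil2(c+2)D\log_2M\rceil$.
For this value of $K$, we therefore have $h'\le2\dim E$.
\end{proof}

Applying Lemma~\ref{lem:sections} once for each prime factor of $Q$ gives the following result.

\begin{corollary}\label{cor:sections}
Let $f$ be moderate and differentially algebraic, and let $\calF_Q$ be the set of its sections modulo $Q$.
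There exist an exponent $r$, independent of $Q$, and constants $C_Q$ such that
$h_{\calF_Q}(D,M)\le C_Q\,D^r(\log_2M)^{C_Q}$ for all $D$ and $M$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:main} -- Step 3: Lacunary Sections}

Assume that $f$ is moderate, is differentially algebraic, and satisfies $(\ast)$.
Let $r$ be given by Corollary~\ref{cor:sections}.
Choose $e\ge1$ so large that the order $m$ of $7$ modulo $2^e$ exceeds $r$, and let $Q=21\cdot2^e$.
For $1\le i\le m$, let $f_i$ be the section of $f$ on the class of $7^i$ modulo $Q$.
By $(\ast)$,
\[f_i\equiv\sum_{a\ge1,\ a\equiv i\ (\mathrm{mod}\ m)}z^{7^a}\pmod2.\]

Let $B$ be a large integer, and let $E=\{1,\ldots,m\}\times\{0,\ldots,B-1\}$.
For $T\subseteq E$, consider
\[f_T=\prod_{(i,b)\in T}f_i^{2^b}\equiv\prod_{(i,b)\in T}f_i\bigl(z^{2^b}\bigr)\pmod2.\]
This is a monomial in $\calF_Q$ of weight at most $m2^B$.
Let $L=(m+1)B$, so that $mB\,2^B<7^L$.
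For $(i,b)\in E$, choose positive integers $a(i,b)\equiv i\pmod m$, of size $O(B^2)$, whose mutual distances exceed $2L$.
For $S\subseteq E$, set $N_S=\sum_{(i,b)\in S}2^b7^{a(i,b)}$.

\begin{lemma}
If $|T|\le|S|$, then the coefficient of $z^{N_S}$ in $f_T$ is odd if and only if $T=S$.
\end{lemma}

\begin{proof}
Modulo $2$, this coefficient counts the expressions $N_S=\sum_{(i,b)\in T}2^b7^{a'(i,b)}$ with $a'(i,b)\ge1$ and $a'(i,b)\equiv i\pmod m$.
Consider such an expression, and let $a=a(i,b)$ with $(i,b)\in S$.
The digit of $7^a$ in the base $7$ expansion of $N_S$ is $2^b\bmod7$, hence is non-zero.
The terms with $a'>a$ do not affect this digit, and those with $a'\le a-L$ add up to less than $7^a$.
Therefore some $a'$ lies in $(a-L,a]$.

These $|S|$ intervals are disjoint. So $|T|=|S|$, and each interval contains exactly one exponent $a'$.
In both expressions of $N_S$, the term attached to $(a-L,a]$ has all its non-zero digits in positions belonging to $(a-L,a+L)$.
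These ranges are disjoint too, so the terms are equal one by one.
Since $2^b7^a$ determines $a$ and $b$, we get $T=S$ and $a'=a$.
\end{proof}

When the subsets of $E$ are ordered by size, the matrix of these coefficients is thus unitriangular modulo $2$.
Hence the $2^{mB}$ series $f_T$ are linearly independent modulo $z^M$, where $M=N_E+1$ and $\log_2M=O(B^2)$.
Corollary~\ref{cor:sections} gives $2^{mB}=O(2^{rB}B^{2C_Q})$ as $B\to+\infty$.
This contradicts $m>r$, and proves Theorem~\ref{thm:main}.

\section{Functional Equations in $B_3$}

\begin{theorem}\label{thm:subst}
Let $h_1,\ldots,h_J\in z\CC[[z]]$ be non-zero algebraic series.
The series $\calB_3^{(\ell)}(h_j(z))$, for $\ell\ge0$ and $1\le j\le J$, are algebraically independent over $\CC(z)$
if and only if $\Phi(h_1^2),\ldots,\Phi(h_J^2)$ are linearly independent over $\CC$.
This is the case whenever no quotient $h_j/h_{j'}$, with $j\ne j'$, is a root of unity.
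\end{theorem}

Roots of unity do create relations.
For instance, comparing coefficients gives $\Phi(z)+\Phi(-z)=3\Phi(z^2)+\Phi(-z^2)$.
This identity links $\calB_3(z)$, $\calB_3(\ii z)$, $\calB_3(z^2)$ and $\calB_3(\ii z^2)$.

To prove the theorem, we magnify $\Phi$ near well-chosen points of the unit circle.
In the limit we obtain rational functions with freely prescribed poles, and no single equation can hold for all of them.
Deducing independence from such an approximation goes back to Voronin's work on the zeta function.
The passage to lattices is modelled on Marklof's study of theta sums~\cite{Mar}.

Let $G=\mathrm{SL}_2(\RR)$ and $\Gamma=\mathrm{SL}_2(\ZZ)$.
Let $\Gamma(N)$ be the principal congruence subgroup, and let $X_N=\Gamma(N)\backslash G$. We set
\[g(x,y)=\begin{pmatrix}y^{1/2}&xy^{-1/2}\\0&y^{-1/2}\end{pmatrix},\qquad u(t)=g(t,1),\qquad e(\tau)=\exp(2\pi\ii\tau).\]
Note that $g(x,y)g(t,s)=g(x+yt,ys)$.
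We extend $\mu$ to an even function on $\QQ$ that vanishes at $0$ and at non-integers.
We use the following four known results.

\begin{enumerate}
\item[(R1)] (de la Bretèche, Dress and Tenenbaum~\cite{BDT}.)
Let $M(k,s)=\sum_{m\mid k,\,m\le s}\mu(m)$. Then $\sum_{k\le X}M(k,s)^2=O(X)$, uniformly in $X,s\ge1$.

\item[(R2)] (Mozes~\cite{Mo} and Ratner~\cite{Ra}.)
Let $G$ act diagonally on $X_N^J$.
A probability measure invariant under all the matrices $g(t,s)$ is $G$-invariant.
Each of its ergodic components is the invariant probability measure on a closed orbit
of a closed connected subgroup of $G^J$ that contains the diagonal.

\item[(R3)] (Kleinbock and Margulis~\cite[Proposition~3.4]{KM}.)
Consider a finite-dimensional space of real-analytic functions near $x_0\in\RR$.
There exist $C,\alpha>0$ and a neighbourhood of $x_0$ such that
$|\{x\in I:|\Theta(x)|<\eta\}|\le C(\eta/\sup_I|\Theta|)^\alpha|I|$
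for all non-zero $\Theta$ in the space, all intervals $I$ in the neighbourhood, and all $\eta>0$.

\item[(R4)] (Green, Tao and Ziegler~\cite{GT1,GT2,GTZ}.)
Let $v_0,\ldots,v_s\in\QQ^2$ be non-zero rows, such that $v_0$ is proportional to none of the others, and let $\Psi\in C_c(\RR^2)$.
Then $\sum_{\bc}\Psi(\bc/X)\prod_i\mu(v_i\bc)=o(X^2)$ as $X\to+\infty$, where $\bc$ ranges over the columns in $\ZZ^2$.
\end{enumerate}

Statement (R4) is the Gowers uniformity of $\mu$, combined with the generalised von Neumann inequality.
One applies them on the sublattice where all $v_i\bc$ are integers, after grouping proportional forms.
By Möbius inversion and dominated convergence, (R4) remains true when the sum is restricted to primitive columns.

\subsection{Proof of Theorem~\ref{thm:subst} -- Step 1: Lattice Sums}

Since $\varphi(k)=\sum_{m\mid k}\mu(m)k/m$, we have, on the upper half-plane,
\[F(\tau):=-4\pi^2\Phi(e(\tau))=\sum_{m\ge1}\mu(m)\sum_{a\in\ZZ}(m\tau+a)^{-2}.\]
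For a row $v=(v_1,v_2)$, let $K_w(v)=(v_1w+v_2)^{-2}$.
Then $K_w((m,a)g(x,y))=y\,(m(x+yw)+a)^{-2}$.
Let $\chi_R$ be the average, over $T\in[R,2R]$, of the indicator function of the box $\{|v_1|\le T,\ |v_2|\le T^2\}$.
It is continuous. We set
\[F_R(x,y;w)=\frac12\sum_{v\in\ZZ^2\setminus\{0\}}\mu(v_1)\,(\chi_RK_w)(vg(x,y)).\]
We fix a closed disk $\calK$ in the upper half-plane, and write $\|\cdot\|_\calK$ for the $L^1$ norm in $w\in\calK$.

\begin{lemma}\label{lem:tail}
As $R\to+\infty$, we have $\int_0^1\|yF(x+yw)-F_R(x,y;w)\|_\calK\,dx=O(1/R)$, uniformly in $y\in(0,1]$.
\end{lemma}

\begin{proof}
Fix $w\in\calK$ and $T\in[R,2R]$, and let $L=T/\sqrt y$.
The terms with $m>L$ add up to $-4\pi^2y\sum_kk\,b_k\,e(k(x+yw))$, where
\[b_k=\sum_{m\mid k,\,m>L}\frac{\mu(m)}m=\int_L^{+\infty}\bigl(M(k,s)-M(k,L)\bigr)\frac{ds}{s^2}.\]
By (R1) and Minkowski's inequality, $\sum_{k\le X}b_k^2=O(X/L^2)$.
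By Parseval's identity, the mean square in $x$ of this part is $O(y^2y^{-3}L^{-2})=O(T^{-2})$.

The other vectors $v$ outside the box satisfy $|v_1|\le T$ and $|v_2|>T^2$, hence $|K_w(v)|\le4/v_2^2$.
For each $m\le L$, their integral over $x$ is at most $8\sqrt y/T^2$. The total is at most $8/T$.
\end{proof}

We will also use an unfolding formula.
Let $\bc(g)$ denote the first column of a matrix $g$.
For $\Psi\in C_c(G)$, define $\widetilde\Psi\in C_c(\RR^2\setminus\{0\})$ by $\widetilde\Psi(\bc(g))=\int_\RR\Psi(gu(t))\,dt$.
Grouping the matrices that have the same first column gives, for every function $\omega$ on $\ZZ^2$,
\begin{equation}\label{eq:unfold}
\int_0^1\sum_{\gamma\in\Gamma}\omega(\bc(\gamma))\Psi(\gamma g(x,y))\,dx
=y\sum_{\bc\text{ primitive}}\omega(\bc)\,\widetilde\Psi(\sqrt y\,\bc).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:subst} -- Step 2: Equidistribution}

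\begin{definition}[Unrelated functions]
Real-analytic functions $\psi_1,\ldots,\psi_J$ near $x_0\in\RR$, with positive derivatives, are \emph{unrelated}
if $\psi_j\ne\gamma\circ\psi_{j'}$ for all $j\ne j'$ and all homographies $\gamma\in\mathrm{GL}_2^+(\QQ)$.
\end{definition}

In Steps 2 to 4, we fix unrelated functions, and a sufficiently small compact interval $I$ around $x_0$.
Let $\nu_Y$ be the probability measure proportional to $dx\,dy/y$ on $I\times[Y^2,Y]$, and let
\[p(x,y)=\bigl(\Gamma(N)g(\psi_j(x),y)\bigr)_{1\le j\le J}\in X_N^J.\]
The next lemma is a variant of results of Shah~\cite{Sh} and Yang~\cite{Ya}.
We prove it by the linearisation method of Dani and Margulis~\cite{DM}.

\begin{lemma}\label{lem:equi}
For every $N$, the image of $\nu_Y$ under $p$ converges to the Haar probability measure as $Y\to0$.
\end{lemma}

\begin{proof}
Let $g_j(x,y)=g(\psi_j(x),y\psi_j'(x))$.
It differs from $g(\psi_j(x),y)$ by a right factor that is almost constant on short intervals.
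So it suffices to prove the statement for the $g_j$, on an arbitrary subinterval, which we still call $I$.

For $y,\eta<1$, the set of $x\in[0,1]$ such that $\ZZ^2g(x,y)$ has a non-zero vector of length less than $\eta$ has measure at most $2\eta^2$.
Hence our measures form a tight family. Let $\nu$ be a limit point.
We have $g_j(x+yt,ys)=g_j(x,y)\,g(t+O(y),s+O(y))$, and $\nu_Y$ is asymptotically invariant under $(x,y)\mapsto(x+yt,ys)$.
So $\nu$ is invariant under every $g(t,s)$, and (R2) applies.

A Lie subalgebra of $\mathfrak{sl}_2^J$ that contains the diagonal has the form $\mathfrak{sl}_2\otimes A$, for a unital subalgebra $A$ of $\RR^J$.
Either $A=\RR^J$, or two coordinates agree on $A$.
Thus an ergodic component other than the Haar measure projects, on some pair of factors,
to an orbit $Z_\delta=\{(\Gamma(N)\delta g,\Gamma(N)g):g\in G\}$ of finite volume.
Then $\delta$ commensurates $\Gamma$, so it is a real multiple of a rational matrix.
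There are countably many such $\delta$.
It therefore suffices to show that the projection of $\nu$, say on the first two factors, gives no mass to $Z_\delta$.

For $\gamma\in\Gamma\delta\Gamma$, let $\Theta_\gamma(x)$ be the sum of the squares of the entries of $g_1(x,y)^{-1}\gamma g_2(x,y)-\mathrm{Id}$.
These functions lie in a finite-dimensional space that depends only on $\psi_1$ and $\psi_2$, so (R3) applies.
Fix a relatively compact open set $\mathcal C\subseteq X_N$.
Since $\Gamma\delta\Gamma$ is a multiple of a set of integer matrices, there is $\eta_0>0$ with the following property:
if $\Gamma(N)g_2(x,y)\in\mathcal C$, then at most one $\gamma$ satisfies $\Theta_\gamma(x)<\eta_0$.

For small $y$, no $\Theta_\gamma$ stays below $\eta_0$ on the whole of $I$.
Indeed, let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. We would have, on $I$,
\[a-c\psi_1=O(1),\qquad c\psi_2+d=O(1),\qquad a\psi_2+b-\psi_1\cdot(c\psi_2+d)=O(y).\]
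These bounds confine $\gamma$ to a finite set, and the last one then fails because $\psi_1\ne\gamma\circ\psi_2$.

For $\eta<\eta_0$, let $E$ be the set of $x\in I$ such that $\Gamma(N)g_2(x,y)\in\mathcal C$ and $\Theta_\gamma(x)<\eta$ for some $\gamma$.
For such $x$ and $\gamma$, let $I_x$ be the component of $\{\Theta_\gamma<\eta_0\}\cap I$ that contains $x$.
The supremum of $\Theta_\gamma$ on $I_x$ is $\eta_0$, and $\Theta_\gamma<\eta$ on $E\cap I_x$ by the choice of $\eta_0$.
Hence $|E\cap I_x|\le C(\eta/\eta_0)^\alpha|I_x|$.
Every compact subset of $E$ is covered by intervals $I_x$ with multiplicity at most $2$, so $|E|\le2C(\eta/\eta_0)^\alpha|I|$.

The conditions defining $E$ describe an open neighbourhood of $Z_\delta\cap(X_N\times\mathcal C)$.
Letting $Y\to0$, then $\eta\to0$, and then enlarging $\mathcal C$, we conclude that $Z_\delta$ has no mass.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:subst} -- Step 3: Cancellation}

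The following moment argument is similar to the one that derives Sarnak's conjecture from Chowla's.

\begin{lemma}\label{lem:cancel}
Let $v,v'\in\QQ^2$ be linearly independent rows, let $\phi\in C_c(G)$, and let $W\in C_c(X_N^J)$. Set
\[\xi(x,y)=\sum_{\gamma\in\Gamma}\mu(v\,\bc(\gamma))\,\mu(v'\bc(\gamma))\,\phi(\gamma g(x,y)).\]
Then $\int_I\xi(\psi_j(x),y)\,W(p(x,y))\,dx\to0$ as $y\to0$, for every $j$.
\end{lemma}

\begin{proof}
The function $\xi$ is bounded, and is $1$-periodic in $x$. We may take $\phi$ and $W$ real.
By changing variables and approximating the Jacobian by a step function, we may assume that $\psi_j(x)=x$ and $|I|\le1$.
By~\eqref{eq:unfold}, we may also approximate $\phi$ in $L^1(G)$.
So we assume that the first coordinates of $vg$ and $v'g$ do not vanish for $g$ in the support of $\phi$.
The slopes of these vectors are then bounded by some constant $\Lambda$.

Let $t_1,\ldots,t_{2k}$ be real numbers, one of which, say $t_1$, is at distance more than $2\Lambda$ from all the others.
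We claim that
\begin{equation}\label{eq:corr}
\int_0^1\prod_{i=1}^{2k}\xi(x+yt_i,y)\,dx\to0\qquad(y\to0).
\end{equation}
Write the matrix in the $i$-th factor as $\delta_i\gamma$, with $\delta_1=\mathrm{Id}$.
The integral becomes a finite sum of expressions~\eqref{eq:unfold}, with
$\Psi(g)=\prod_i\phi(\delta_igu(t_i))$ and $\omega(\bc)=\prod_i\mu(v\delta_i\bc)\mu(v'\delta_i\bc)$.
If $\Psi(g)\ne0$, the slopes of $v\delta_ig$ and $v'\delta_ig$ are within $\Lambda$ of $-t_i$.
So $v$ is proportional to none of the other rows, and~\eqref{eq:corr} follows from (R4).

The tuples in $[0,H]^{2k}$ that have no such isolated coordinate form a set of measure $O(H^k)$.
Hence, for every continuous function $b$ bounded by $\sup|W|$,
\begin{equation}\label{eq:moment}
\limsup_{y\to0}\int_0^1\Bigl|\frac1H\int_0^H\xi(x+yt,y)\,b(t)\,dt\Bigr|^{2k}dx=O_k(H^{-k}).
\end{equation}

As $y\to0$, the function $t\mapsto W(p(x+yt,y))$ on $[0,H]$ becomes uniformly close to
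$t\mapsto W((p_ju(\lambda_jt))_j)$, where $(p_j)_j=p(x,y)$ and $\lambda_j=\psi_j'(x)$.
If the latter function is not zero, its trajectory visits a fixed compact set at some integer time.
Conjugation by $u(\lambda_jt)$ expands distances by $O(H^2)$ for $|t|\le H$.
So this time, together with the position at this time and the $\lambda_j$ to precision $H^{-3}$,
determines the function up to an error $\varepsilon(H)$ that tends to $0$ as $H\to+\infty$.
All these functions are therefore within $\varepsilon(H)$ of a set of $O(H^C)$ functions $b$, where $C$ depends only on $J$.

Now average the integral of the lemma over the shifts $x\mapsto x+yt$, for $0\le t\le H$. This changes it by $O(Hy)$.
Bounding a maximum over $b$ by a sum of $2k$-th powers and using~\eqref{eq:moment},
we find that its upper limit in absolute value is $O(\varepsilon(H))+O_k(H^{(C-k)/2k})$.
We take $k>C$ and let $H\to+\infty$.
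\end{proof}

\subsection{Proof of Theorem~\ref{thm:subst} -- Step 4: Rational Limits}

For $r\in\QQ$, let $\kappa(r)$ be the sum of $\mu(m)/m^2$ over the $m\ge1$ such that $mr\in\ZZ$.
We fix an integer $Q\ge1$. The letters $\beta$ and $\beta'$ now range over $\{0,\frac1Q,\ldots,\frac{Q-1}Q\}$.

\begin{proposition}\label{pro:limits}
Let $S_1,\ldots,S_J$ be finite subsets of $\frac1Q\ZZ$, and let $\varepsilon>0$.
There exist $x\in I$, $y\in(0,\varepsilon)$ and signs $\epsilon_{j,r}=\pm1$ such that, for all $j$ and $\beta$,
\[\Bigl\|\,yF(\psi_j(x)+\beta+yw)-\sum_{r\in S_j}\frac{\epsilon_{j,r}\,\kappa(r+\beta)}{(w-r)^2}\Bigr\|_\calK<\varepsilon.\]
\end{proposition}

\begin{proof}
Let $\Lambda_\beta=\ZZ^2u(\beta)\setminus\{0\}$.
Every $\gamma\in\Gamma(Q^2)$ preserves $\Lambda_\beta$, so
\begin{equation}\label{eq:frame}
F_R(x+\beta,y;w)=\frac12\sum_{v\in\Lambda_\beta}\mu(v\,\bc(\gamma))\,(\chi_RK_w)(v\gamma g(x,y)).
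\end{equation}
Let $R_0$ be a large integer, and call $v$ \emph{short} if $|v|\le R_0$.
We remove the unwanted short vectors by congruences, and then show that the other vectors contribute little.

\smallskip\noindent\emph{Congruences.}
Let $\calR$ be the set of ratios $-v_2/v_1$ of the short vectors of all the $\Lambda_\beta$ that have $v_1\ne0$.
It contains every $S_j$ if $R_0$ is large.
Choose distinct primes $p_r>QR_0$, for $r\in\calR$, modulo which the elements of $\calR$ remain distinct.
Let $N_0=((QR_0)!)^2$ and $N=N_0\prod_rp_r^2$.
Choose $\gamma_j\in\Gamma$ that is the identity modulo $N_0$ and modulo $p_r^2$ for $r\in S_j$,
and whose first column is $(r,1)$ modulo $p_r^2$ for $r\in\calR\setminus S_j$.

Let $\gamma\in\gamma_j\Gamma(N)$ have first column $\bc=(c,d)$.
For $r\in\calR$, the number $c-rd$ is an integer congruent to $1$ modulo $(QR_0)!$.
It is divisible by $p_r^2$ if $r\notin S_j$, and it is coprime with $N$ if $r\in S_j$.
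A short vector $v=(m,-mr)$ has $\mu(v\bc)=\mu(m)\mu(c-rd)$, and a vector $v=(0,a)$ has $\mu(v\bc)=0$. Hence
\begin{equation}\label{eq:head}
\frac12\sum_{v\in\Lambda_\beta\text{ short}}\mu(v\bc)K_w(vg)=\sum_{r\in S_j}\frac{\mu(c-rd)\,\kappa(r+\beta)}{(w-r)^2}+O(1/R_0)
\end{equation}
on $\calK$ for $g=\mathrm{Id}$, and thus for $g$ in a small neighbourhood $\Omega$ of $\mathrm{Id}$.
We take $\Omega$ inside a compact set independent of $R_0$, and disjoint from its other translates under $\Gamma$.

\smallskip\noindent\emph{A random point.}
Choose a non-zero function $\phi\ge0$ in $C_c(\Omega)$, and define $W\in C_c(X_N^J)$ by
\[W\bigl((\Gamma(N)g_j)_j\bigr)=\prod_j\sum_{\gamma\in\gamma_j\Gamma(N)}\phi(\gamma g_j).\]
Pick $(x,y)$ at random, with law proportional to $(W\circ p)\,\nu_Y$.
By Lemma~\ref{lem:equi}, the density of this law with respect to $\nu_Y$ stays bounded as $Y\to0$.
Fix $j$. There is a unique $\gamma\in\Gamma$ with $\gamma g(\psi_j(x),y)\in\Omega$, and it lies in $\gamma_j\Gamma(N)$.
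We use this $\gamma$ in~\eqref{eq:frame}, with $\psi_j(x)$ in place of $x$.

\smallskip\noindent\emph{The signs.}
Let $r\in S_j$.
For a prime $q\nmid N$, Lemma~\ref{lem:equi} at level $Nq^2$ shows that $\gamma$ becomes uniform in $\mathrm{SL}_2(\ZZ/q^2\ZZ)$ as $Y\to0$.
So $q^2$ divides $c-rd$ with limiting probability at most $q^{-2}$.
Among the pairs $(c,d)$ of size $O(y^{-1/2})$, only $O(1/(yP))$ are such that $Q(c-rd)$ is a non-zero multiple of the square of a prime $q>P$.
By~\eqref{eq:unfold}, this event has probability $O_{R_0}(1/P)$.
Letting $Y\to0$ and then $P\to+\infty$, we find that the probability that $\mu(c-rd)=0$ has upper limit at most $\sum_{q\nmid N}q^{-2}\le1/R_0$.

\smallskip\noindent\emph{The other vectors.}
Choose $R$ so large that $\chi_R(vg)=1$ for short $v$ and $g\in\Omega$,
and that the expected error in Lemma~\ref{lem:tail} is at most $1/R_0$ for small $Y$.
Expand the mean square of the part of~\eqref{eq:frame} where $|v|>R_0$ as a finite sum over pairs $(v,v')$.
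The linearly independent pairs contribute $o(1)$ as $Y\to0$.
This is Lemma~\ref{lem:cancel}, applied to $g\mapsto(\chi_RK_w)(vg)\overline{(\chi_RK_w)(v'g)}$
times a function of $C_c(\Omega)$ that equals $1$ on the support of $\phi$.
The proportional pairs contribute $O(\sum|v|^{-2}|v'|^{-2})$, with a constant independent of $R_0$ and $R$.
The sum over all proportional pairs of $\Lambda_\beta$ converges, so its part where $|v|,|v'|>R_0$ tends to $0$ as $R_0\to+\infty$.

\smallskip
Take $R_0$ large, and then $Y$ small.
By Markov's inequality and~\eqref{eq:head}, the conclusion holds with positive probability, with $\epsilon_{j,r}=\mu(c-rd)$.
\end{proof}

\begin{corollary}\label{cor:local}
Let $\psi_1,\ldots,\psi_J$ be unrelated.
On a small upper half-disk centred at $x_0$, the functions $F^{(\ell)}(\psi_j(\tau)+\beta)$
are algebraically independent over the field of germs of meromorphic functions at $x_0$.
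\end{corollary}

\begin{proof}
Consider a non-trivial relation with holomorphic coefficients, involving only orders $\ell\le D$.
Give weight $\ell+1$ to the variables of order $\ell$.
After moving $x_0$ slightly, the part of highest weight specialises at $x_0$ to a non-zero polynomial $P$.
Choose $\calK$ so that its interior contains the points $w_j=\ii\psi_j'(x_0)$.

Let $S_j$ consist of $D+1$ distinct points $r_{j,\beta',k}$ in each class $\beta'+\ZZ$.
Apply Proposition~\ref{pro:limits} with $\varepsilon\to0$ and with $I$ shrinking to $x_0$. Along a subsequence, the signs are constant.
Convergence in $L^1(\calK)$ of holomorphic functions implies locally uniform convergence of all derivatives inside $\calK$.
Moreover, $\psi_j(x+\ii y)=\psi_j(x)+y(w_j+o(1))$.
Evaluate the relation at $\tau=x+\ii y$, and multiply it by $y$ to the highest weight.
In the limit, $P$ vanishes at the point whose coordinates, indexed by $(\ell,j,\beta)$, are
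\[(-1)^\ell(\ell+1)!\sum_{\beta'}\kappa(\beta+\beta')\sum_{k=0}^D\epsilon_{j,\beta',k}\,T_{j,\beta',k}^{\ell+2},
\qquad\text{where }T_{j,\beta',k}=\frac1{w_j-r_{j,\beta',k}}.\]

The matrix $(\kappa(\beta+\beta'))$ is invertible. Indeed, for every integer $a$,
\[\sum_\beta\kappa(\beta)e(a\beta)=\prod_{q\nmid Q}(1-q^{-2})\prod_{q\mid a\wedge Q}(1-q^{-1})\ne0,\]
where $q$ ranges over primes.
Together with Vandermonde's determinant, this shows that the above polynomial map in the variables $T$ has a non-zero Jacobian, for each choice of signs.
Its composition with $P$ is therefore a non-zero polynomial.
But the product of these polynomials, over all choices of signs, vanishes for all choices of distinct $r_{j,\beta',k}\in\beta'+\ZZ$.
This is impossible, since the corresponding points $T$ are Zariski dense.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:subst} -- Step 5: Algebraic Substitutions}

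Call two non-zero algebraic series $t,t'\in z\CC[[z]]$ \emph{equivalent} if $t^a=t'^b$ for some positive integers $a$ and $b$.

\begin{lemma}\label{lem:global}
Let $t_1,\ldots,t_J$ be pairwise inequivalent.
The series $(\theta^\ell\Phi)(\omega t_j)$, where $\ell\ge0$, $1\le j\le J$ and $\omega$ is a root of unity, are algebraically independent over $\CC(z)$.
\end{lemma}

\begin{proof}
We use induction on $J$, the case $J=0$ being empty.
View $z$ and the $t_j$ as meromorphic functions on a compact Riemann surface, which vanish at a common point $o$.
A relation extends to the component $U$ of $\{\max_j|t_j|<1\}$ that contains $o$.
The boundary of $U$ separates the surface, so it is uncountable.
Choose a boundary point $\zeta$ that is not a critical point of any $t_j$, and not an isolated point of any set $\{|t_j|=|t_{j'}|=1\}$.

Let $A$ be the non-empty set of indices $j$ with $|t_j(\zeta)|=1$.
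For $j\in A$, the analytic arcs $\{|t_j|=1\}$ coincide near $\zeta$.
The sets $\{|t_j|<1\}$ lie on the same side of this arc, because $\zeta\in\partial U$.
So there is a local coordinate $\tau$ in which $U$ contains an upper half-disk centred at $\zeta$,
and $t_j=e(\psi_j(\tau))$ with $\psi_j$ real-analytic and $\psi_j'>0$.

These $\psi_j$ are unrelated. Indeed, suppose that $\psi_j=\gamma\circ\psi_{j'}$.
If $\gamma$ is affine, then $t_j$ and $t_{j'}$ are equivalent.
Otherwise, $e(\gamma(\sigma))$ is algebraic over $\CC(e(\sigma))$, which its essential singularity at the pole of $\gamma$ forbids.

The functions attached to the indices $j\notin A$ are holomorphic near $\zeta$.
View the relation as a polynomial in the functions attached to $A$.
By Corollary~\ref{cor:local}, all its coefficients vanish as functions.
By the induction hypothesis, they vanish as polynomials.
\end{proof}

Call a family of series \emph{free} if its members and all their derivatives are algebraically independent over $\CC(z)$.
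By the chain rule, Lemma~\ref{lem:global} says that the family of the $\Phi(\omega t_j)$ is free.
Hence so is every linearly independent family in its linear span over $\CC$.

Now sort $h_1^2,\ldots,h_J^2$ into equivalence classes.
In the multiplicative group generated by one class, the elements of valuation $0$ are roots of unity.
Let $t$ be an element of least positive valuation in this group.
Each member of the class is then $\omega t^d$, with $\omega$ a root of unity and $d\ge1$.
The ratio $\varphi(k)/\varphi(dk)$ is periodic in $k$.
So the coefficients of $\Phi(\omega z^d)$ are those of $\Phi$ times a periodic sequence,
and $\Phi(\omega t^d)$ is a linear combination of series $\Phi(\omega't)$.

It follows that the family $(\Phi(h_j^2))_j$ is free if and only if it is linearly independent.
By~\eqref{eq:B3} and the chain rule, this is the first assertion of Theorem~\ref{thm:subst}.
Finally, assume that no quotient $h_j/h_{j'}$ is a root of unity.
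The series $\Phi(h_j^2)$ in one class then have distinct valuations, so they are linearly independent.
By Lemma~\ref{lem:global}, the spans attached to the different classes are in direct sum.
This completes the proof of Theorem~\ref{thm:subst}.

\section{More Strands and a Conjecture}\label{sec:more}

For an arbitrary number of strands, Theorem~\ref{thm:main} gives a result about generic weights.

\begin{corollary}
For every $n\ge3$ and every transcendental number $u$, the series
$\sum_{\beta\in B_n}u^{s_3+\cdots+s_{n-1}}z^{\|\beta\|}$ is differentially transcendental.
\end{corollary}

\begin{proof}
By linear algebra, an equation could be chosen with coefficients in $\QQ[u]$, not all divisible by $u$.
We may treat $u$ as an indeterminate and set $u=0$.
This would give a non-trivial equation for $z^{n-3}\calB_3(z)$.
\end{proof}

The natural value $u=1$ is not covered when $n\ge6$.
Proposition~\ref{pro:burnside} still holds in that range, but it involves folded diagrams with at least three zones.
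We know no arithmetic criterion for their connectedness, and we cannot compute $\calH_m$ modulo $4$ for $m\ge3$.
The following statement therefore remains open.

\begin{conjecture}
The series $\calB_n(z)$ is differentially transcendental for every $n\ge6$.
\end{conjecture}

\end{document}
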